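\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Clustering of exponentially separating trajectories in a single realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chaotic random map of the circle can bring trajectories together so often that the mean
fraction within a distance $\epsilon$ of a test trajectory scales as $\epsilon^\alpha$, with
$\alpha<1$. This has been read as evidence that the trajectories lie on a fractal. We prove that in
almost every realisation they do not. For smooth random maps with non-degenerate critical points,
additive noise of bounded density and a positive Lyapunov exponent, the correlation sum of one
realisation is $[2A+o(1)]\,\epsilon\ln(1/\epsilon)$, with an explicit random amplitude $A$.
Throughout the chaotic phase of the Gaussian correlated random walk, the Renyi dimensions of one
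realisation are $1$ for $0\le q\le2$ and $q/[2(q-1)]$ for $q>2$, and $\alpha$ is the tail exponent
of $A$.
\end{abstract}

\maketitle

{\sl 1. Introduction}. Trajectories driven by the same sequence of random maps can be strongly
correlated even when the Lyapunov exponent $\lambda$ is positive. Wilkinson, Mehlig, Gustavsson and
Werner \cite{WMGW} found that in one dimension the mean fraction of trajectories within $\epsilon$
of a test trajectory can scale as $\epsilon^\alpha$, where $0<\alpha<1$ solves
$\langle|f'|^{-\alpha}\rangle=1$. They interpreted $\alpha$ as the correlation dimension $D_2$ of a
fractal cloud of trajectories. Here we determine the small-scale structure of the cloud itself, with
the maps held fixed. It has $D_2=1$, however small $\lambda>0$ may be. Its singularities are produced
by folds, and $\alpha$ governs how their strength fluctuates between realisations.

Power laws for pair separations go back to Baxendale and Stroock \cite{BS}. Goverse, Homburg and Lamb
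\cite{GHL} proved such a law for circle coverings with additive noise, when $\alpha<1/2$. These
results concern averages over the noise. Bec, Gaw\c{e}dzki and Horvai \cite{BGH} distinguished the
averaged (annealed) dimensions of a random flow from those of one realisation (quenched), and
computed the former. For one realisation there are results on the information dimension \cite{LY},
on absolute continuity \cite{AS}, and on tower constructions and mixing \cite{BBM,LTT}. To our
knowledge the quenched correlation dimension has not been determined for chaotic random maps with
folds.

The picture that we obtain has a deterministic precedent. Under suitable conditions on its critical
orbit, a unimodal map has an invariant density with inverse square-root spikes \cite{BC,Rue,BaSm},
and our spectrum $D_q$ is familiar from the fully developed logistic map \cite{OWY}. We borrow two
tools from that theory: a distortion radius of the kind used by Tsujii \cite{Tsu}, and the comparison
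of an orbit with a nearby critical orbit \cite{BC}. We assume nothing about the critical orbits, the
Schwarzian derivative or the size of the noise.

{\sl 2. The sample measure and its dimensions}. We work on a circle of unit length, with distance
$|x-y|$. Angular brackets denote expectation values and $C$ denotes various constants. We consider
independent, identically distributed maps $f_1,f_2,\ldots$ with three properties.

(H1) $f_n=F_n+\xi_n$ mod $1$, where $F_n$ is a random $C^3$ map of the circle, and the shift $\xi_n$
is independent of $F_n$ and has a density bounded by $B$.

(H2) $\langle M_n^\kappa\rangle<\infty$ for some $\kappa>0$, where $M_n$ is the largest of $2$,
$\max|f_n'|$, $\max|f_n''|$, $\max|f_n'''|$ and $1/\min(|f_n'|+|f_n''|)$.

(H3) For almost every $x$, with probability one,
$$
\lambda_-:=\liminf_{N\to\infty}\frac1N\ln|(f_N\circ\cdots\circ f_1)'(x)|>0 .
$$

To describe the cloud at a fixed time we count the maps backwards, so that $f_1$ acts last. Write
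$$
\Phi_{n,m}=f_{m+1}\circ\cdots\circ f_n,\qquad \Phi_n=\Phi_{n,0},
$$
with $\Phi_{n,n}$ the identity. Let $\pi$ be a stationary density of the one-point motion. By (H1) it
is a convolution with the noise density, so it is continuous and $\pi\le B$. The images of
$\pi\,{\rm d}x$ under $\Phi_{N,n}$ form a martingale in $N$. They therefore converge weakly, almost
surely, to a random measure $\mu_n$ with mean $\pi\,{\rm d}x$ \cite{LeJ}. The {\em sample measure}
$\mu=\mu_0$ is the distribution of trajectories in one realisation. It is the image of $\mu_n$ under
$\Phi_n$. Each $\mu_n$ has the same law as $\mu$ and is independent of $f_1,\ldots,f_n$.

Divide the circle into cells of length $\epsilon$, with masses $p_i$ under $\mu$. The Renyi dimensions
and the correlation sum are
\begin{align*}
D_q&=\frac1{q-1}\lim_{\epsilon\to0}\frac{\ln\sum_ip_i^q}{\ln\epsilon},\\
{\cal N}(\epsilon)&=(\mu\times\mu)\{|x-y|\le\epsilon\},
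\end{align*}
with the usual entropy definition at $q=1$. No average over the maps is taken.

Let $V_n=\{\Phi_n(c):f_n'(c)=0\}$ and $V=\bigcup_nV_n$. We shall show that $\mu_n$ has a density
$h_n$, and that the critical points $c$ of $f_n$ are Lebesgue points of $h_n$. Define
\begin{equation}\label{amp}
a(n,c)=h_n(c)\sqrt{2/|\Phi_n''(c)|}.
\end{equation}
For $v\in V$, let $a_\pm(v)$ be the sum of $a(n,c)$ over the pairs with $\Phi_n(c)=v$ and
$\pm\Phi_n''(c)>0$. Put
\begin{equation}\label{A}
A=\sum_{v\in V}\left[a_+(v)^2+a_-(v)^2\right].
\end{equation}

{\bf Theorem 1}. {\em Under (H1)--(H3) the following hold with probability one.

(i) The measure $\mu$ has a density $h$, and
\begin{equation}\label{spikes}
h(x)\le K+\sum_{v\in V}\frac{w_v}{|x-v|^{1/2}},\qquad\sum_{v\in V}w_v<\infty .
\end{equation}
Here $K$ is random and finite, and $w_v=Ke^{-\theta_0n}$ for $v\in V_n$, with a non-random
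$\theta_0>0$.

(ii) The amplitude $A$ is finite and, as $\epsilon\to0$,
\begin{equation}\label{log}
\frac{\sum_ip_i^2}{\epsilon\ln(1/\epsilon)}\to A,\qquad
\frac{{\cal N}(\epsilon)}{\epsilon\ln(1/\epsilon)}\to2A .
\end{equation}

(iii) $D_q=1$ for $0\le q\le2$. If, with positive probability, $f_1$ has a critical point at which
$\pi>0$, then $A>0$ and $D_q=q/[2(q-1)]$ for $q>2$.}

{\sl 3. Analysis of clustering}. We first bound the density after $N$ steps, uniformly in $N$. We then
identify its singularities and compute the correlation sum.

{\em (a) One map}. Drop the index $n$. If $|f'(y)|\le1/(16M^3)$, then $|f''|\ge1/(4M)$ within
$1/(4M^2)$ of $y$. Hence there is a critical point $c$ with
\begin{equation}\label{fold}
|y-c|\le4M|f'(y)|,\quad|f(y)-f(c)|\le4M|f'(y)|^2 .
\end{equation}
Between two critical points $f''$ vanishes, which it cannot do at a distance less than $M^{-2}$ from
either. So there are at most $M^2$ critical points. It follows that $\{|f'|\le t\}$ has measure at
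most $16M^3t$ for every $t>0$, and that
$\int|f'|^{-s}{\rm d}x\le(16M^3)^s/(1-s)$ for $0<s<1$.

{\em (b) Negative moments}. Let $I_n(s)=\langle\int|\Phi_n'|^{-s}{\rm d}x\rangle$, which does not
depend on the order of composition. By (a), $I_1(s_1)<\infty$ for $s_1=\min(1/2,\kappa/3)$. Follow a
uniformly distributed point forwards for $n$ steps, and condition on everything except the last shift.
This fixes the derivative, while the position has density at most $B$. Using Jensen's inequality at
each step for the second bound, we obtain for $s\le s_1$
$$
I_{n+m}\le BI_nI_m,\qquad I_n(s)\le[BI_1(s_1)]^{ns/s_1}.
$$
For fixed $t>0$, the second bound shows that the variables $|(f_n\circ\cdots\circ f_1)'(x)|^{-t/n}$
are bounded in mean square for large $n$. They are therefore uniformly integrable, and
$$
\limsup_{n\to\infty}I_n(t/n)\le\Big\langle\int e^{-t\lambda_-}{\rm d}x\Big\rangle .
$$
By (H3) the right side is less than $1/B$ for large $t$. Thus $BI_{n_0}(s)<1$ for some $n_0$ and some
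$s\in(0,s_1]$, which we now fix. Since $BI_n$ is submultiplicative, there is $\theta>0$ with
\begin{equation}\label{decay}
I_n(s)\le Ce^{-\theta n}.
\end{equation}

{\em (c) Bounds for one realisation}. Fix $N$. For $n\le N$ let $\nu_n$ be the image of Lebesgue
measure under $\Phi_{N,n}$, and let $\nu_n^*(x)=\sup_{t>0}\nu_n[x-t,x+t]/2t$. Summing over the
critical points $c$ of $f_n$, set
\begin{align*}
X_n={}&M_n^\kappa+e^{\theta n}\!\int|\Phi_n'|^{-s}{\rm d}x
+\frac1{M_n^2}\sum_c\Big[\nu_n^*(c)^{1/2}\\
&+e^{\theta n}|\Phi_{n-1}'(f_n(c))|^{-s}\\
&+\frac1n\sum_{i=1}^{n-1}|f_i'(\Phi_{n,i}(c))|^{-s}\Big].
\end{align*}
We claim that $\langle X_n\rangle\le C$, uniformly in $n$ and $N$. Condition on $F_n$, which fixes at
most $M_n^2$ points $c$. For the three terms in square brackets, average first over $\xi_{n+1}$,
$\xi_n$ and $\xi_{i+1}$ respectively. The first average is at most $CB$ by the Hardy--Littlewood
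weak-type inequality (for $n=N$, simply $\nu_N^*=1$). The other two are controlled by $BI_{n-1}$ and
$BI_1$, so the claim follows from (\ref{decay}).

Hence $K_N=16+\sum_{n\le N}X_n/n^2$ satisfies $\langle K_N\rangle\le C$, and $X_n\le K_Nn^2$. Put
$\Lambda_n=(K_Nn)^b$ with a sufficiently large non-random $b\ge1$. For $1\le i<n\le N$ (and for $n=1$
where $i$ does not appear), for every critical point $c$ of $f_n$ and every $t>0$,
\begin{gather}
M_n\le\Lambda_n,\qquad\int|\Phi_n'|^{-s}{\rm d}x\le\Lambda_ne^{-\theta n},\label{q1}\\
|\Phi_{n-1}'(f_n(c))|\ge\frac{e^{\theta n}}{\Lambda_n},\quad
|f_i'(\Phi_{n,i}(c))|\ge\frac1{\Lambda_n},\label{q2}\\
\nu_n\{|f_n'|\le t\}\le\Lambda_nt.\label{q3}
\end{gather}
For (\ref{q3}) we used (\ref{fold}) when $t\le1/(16M_n^3)$; larger $t$ are trivial. Steps (d)--(f)
use only these inequalities.

{\em (d) Inverse branches}. Fix $x\notin V_1\cup\cdots\cup V_N$. A {\em branch} is a sequence
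$y_0=x,y_1,\ldots,y_N$ with $f_i(y_i)=y_{i-1}$. Write
$$
J_i=|\Phi_i'(y_i)|,\qquad Q_i=J_i|f_i'(y_i)|=J_{i-1}|f_i'(y_i)|^2,
$$
with $J_0=1$. The density of $\nu_0$ at $x$ is $h^N(x)=\sum1/J_N$, summed over branches. Give each
branch the radius
$$
r=\min\Big\{\frac12,\ \min_{1\le i\le N}\frac{Q_i}{2i^2M_i}\Big\},
$$
so that $\sum_irM_i/Q_i<1$. Let $W_n$ be the interval of half-length $r/(4J_n)$ about $y_n$. This
half-length is at most $1/8$, because $Q_n\le J_nM_n$. For $z\in W_n$ put $z_i=\Phi_{n,i}(z)$. We
claim that
\begin{equation}\label{dist}
|z_i-y_i|\le\frac r{2J_i},\qquad
\left|\frac{f_i'(z_i)}{f_i'(y_i)}-1\right|\le\frac{rM_i}{2Q_i},
\end{equation}
for $0\le i\le n$ and $1\le i\le n$ respectively, with distances measured in lifts to the real line.
The first inequality implies the second. The second, at the indices $n,\ldots,i$, gives
$1/2\le\Phi_{n,i-1}'(z)/\Phi_{n,i-1}'(y_n)\le2$ on $W_n$, because its right sides sum to less than
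$1/2$. This gives the first inequality at $i-1$, and proves the claim by descending induction.

There are two consequences. First, the intervals $W_N$ of different branches are disjoint. If two of
them met, the lift of $\Phi_N$ would be strictly monotone on their union. Its values at the two
centres would differ by an integer of modulus at most $1/2$, so the centres would coincide.

Second, $|\Phi_n'|\le2J_n$ on $W_n$, so (\ref{q1}) gives
$r(2J_n)^{-1-s}\le\Lambda_ne^{-\theta n}$. With $\zeta=s/(1+s)$ this yields
\begin{equation}\label{growth}
1/J_n\le\Lambda_n^2\,r^{\zeta-1}e^{-\theta n/2}.
\end{equation}
Thus a bound on an integral has become a bound on every branch.

{\em (e) A small radius requires a nearby fold}. Let $d_k(x)$ be the distance from $x$ to $V_k$, with
$d_k=1$ if $V_k$ is empty. Suppose that $r<1/2$, and let $k$ attain the minimum defining $r$. Write
$\Lambda=\Lambda_k$ and $\tau=6+14/\zeta$. We show that
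\begin{equation}\label{key}
d_k(x)\le\Lambda^\tau r,\qquad|f_k'(y_k)|^2\le\Lambda^\tau r\,e^{-\theta(k-1)/2}.
\end{equation}
Recall that $\Lambda\ge\max(16,k,M_1,\ldots,M_k)$, so $Q_k\le\Lambda^4r$. By (\ref{growth}), or
trivially if $k=1$,
\begin{equation}\label{crude}
|f_k'(y_k)|^2=Q_k/J_{k-1}\le\Lambda^6r^\zeta e^{-\theta(k-1)/2}.
\end{equation}
If $r^\zeta>\Lambda^{-14}$, then $\Lambda^{14/\zeta}r>1$ and (\ref{key}) follows at once.

Otherwise $|f_k'(y_k)|\le\Lambda^{-4}\le1/(16M_k^3)$. Take the critical point $c$ provided by
(\ref{fold}), and put $u_i=\Phi_{k,i}(c)$ and $\Delta_i=|u_i-y_i|$. Then
$$
J_{k-1}\Delta_{k-1}\le4M_kQ_k\le\Lambda^6r .
$$
Suppose that $J_i\Delta_i\le2\Lambda^6r$ for some $1\le i<k$. By (\ref{growth}),
$\Delta_i\le2\Lambda^8r^\zeta\le2\Lambda^{-6}$, so $f_i'$ varies by at most $2\Lambda^{-5}$ between
$u_i$ and $y_i$. By (\ref{q2}), $|f_i'(y_i)|\ge1/(2\Lambda)$. Therefore
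$|f_i'|\le(1+4\Lambda^{-4})|f_i'(y_i)|$ on that arc, and
$$
J_{i-1}\Delta_{i-1}\le(1+4\Lambda^{-4})J_i\Delta_i .
$$
Since $(1+4\Lambda^{-4})^k<2$, the supposition propagates down to $i=0$. We obtain
$d_k(x)\le\Delta_0\le2\Lambda^6r$, and also
$$
2J_{k-1}\ge|\Phi_{k-1}'(u_{k-1})|\ge e^{\theta k}/\Lambda .
$$
Hence $|f_k'(y_k)|^2\le2\Lambda^5re^{-\theta k}$, which completes the proof of (\ref{key}).

{\em (f) Summing the branches}. A branch contributes $1/J_N=2|W_N|/r$ to $h^N(x)$. By disjointness,
those with $r=1/2$ contribute at most $4$ in total. Group the others by $k$ and by the integer $j$ with
$2^{-j}\le r<2^{1-j}$. By (\ref{dist}) and (\ref{key}), $\Phi_{N,k}$ maps the intervals $W_N$ of one
group into $\{|f_k'|\le t\}$, where
$$
t=2(\Lambda_k^\tau2^{1-j})^{1/2}e^{-\theta(k-1)/4}.
$$
By (\ref{q3}) their total length is at most $\Lambda_kt$, so the group contributes at most
$2^{j+1}\Lambda_kt$. By (\ref{key}) it is empty unless $2^j\le2\Lambda_k^\tau/d_k(x)$. Summing the
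geometric series in $j$ gives
\begin{equation}\label{finiteN}
h^N(x)\le4+28\sum_{k=1}^N\Lambda_k^{\tau+1}e^{-\theta(k-1)/4}d_k(x)^{-1/2}.
\end{equation}

By Fatou's lemma $K_N$ is almost surely bounded along a subsequence. The sets $V_k$ do not depend on
$N$, and have at most $\Lambda_k^2$ elements. Along this subsequence the images of $\pi\,{\rm d}x$,
whose densities are at most $Bh^N$, are therefore dominated by one integrable function of the form
(\ref{spikes}), with $\theta_0=\theta/5$. The weak limit $\mu$ inherits the bound. This proves (i),
and the corresponding statement for every $\mu_n$.

{\em (g) The shape of a spike}. Averaging over $\xi_{n+1}$ gives two almost sure facts. First, each
critical point $c$ of $f_n$ is a Lebesgue point of $h_n$, because $h_n$ is the translate by
$\xi_{n+1}$ of a function independent of $\xi_{n+1}$ and $F_n$. Second, $V_n\cap V_m=\emptyset$ for
$m>n$. Indeed $\Phi_n^{-1}(V_n)$ is a finite set determined by $f_1,\ldots,f_n$, and the image under
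$\Phi_{m,n}$ of a critical point of $f_m$ misses it almost surely. We claim that for every $v\in V$,
as $\delta\to0$,
\begin{equation}\label{shape}
\frac1\delta\int_0^\delta\big|t^{1/2}h(v\pm t)-a_\pm(v)\big|\,{\rm d}t\to0 .
\end{equation}

Let $v\in V_n$. Near $v$, the density $h$ is a sum of contributions from $h_n$ near the finitely many
preimages $z$ of $v$ under $\Phi_n$. Suppose first that $\Phi_n'(z)\ne0$. The point $z$ is not one of
the singular points in the bound (\ref{spikes}) for $h_n$, since otherwise $v\in V_m$ for some $m>n$.
Dominated convergence in that bound gives $\mu_n[z-\delta,z+\delta]=o(\delta^{1/2})$. Such a $z$
contributes nothing to the limit (\ref{shape}).

If $\Phi_n'(z)=0$, disjointness of the $V_m$ shows that $z=c$ is a critical point of $f_n$, and that
$\Phi_n''(c)=f_n''(c)\Phi_{n-1}'(f_n(c))\ne0$. A point at distance $t$ from $v$, on the side given by
the sign of $\Phi_n''(c)$, has two preimages near $c$. At each of them
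$|\Phi_n'|=[2t|\Phi_n''(c)|]^{1/2}[1+o(1)]$. If $z(t)$ is either preimage, a change of variables gives
\begin{multline*}
\frac1\delta\int_0^\delta|h_n(z(t))-h_n(c)|\,{\rm d}t\\
\le\frac C{\sqrt\delta}\int_{|u|\le C\sqrt\delta}|h_n(c+u)-h_n(c)|\,{\rm d}u\to0 .
\end{multline*}
Together the two preimages contribute (\ref{amp}), which proves (\ref{shape}).

{\em (h) The correlation sum}. Let $P_\epsilon$ be either averaging over cells or averaging over
$[x,x+\epsilon]$. In the two cases the squared $L^2$ norm $\|P_\epsilon h\|^2$ equals
$$
\epsilon^{-1}\sum_ip_i^2\qquad\mbox{and}\qquad
\epsilon^{-2}\int_0^\epsilon{\cal N}(t)\,{\rm d}t .
$$
Both operators are positive $L^2$ contractions, and
$\|P_\epsilon u\|\le\epsilon^{-1/2}\int|u|\,{\rm d}x$. Define the seminorm
$$
[u]=\limsup_{\epsilon\to0}\|P_\epsilon u\|/\sqrt{\ln(1/\epsilon)} .
$$
Let $\psi_v^\pm$ equal $t^{-1/2}$ at $v\pm t$ for $0<t<1/2$, and vanish elsewhere. We have
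$P_\epsilon\psi_v^\pm\le2\epsilon^{-1/2}$, and
$|P_\epsilon\psi_v^\pm-\psi_v^\pm|\le C\epsilon t^{-3/2}$ for $2\epsilon<t<1/2-\epsilon$. So
$P_\epsilon\psi_v^\pm$ differs from the restriction of $\psi_v^\pm$ to $|x-v|>\epsilon$ by a function
bounded in $L^2$, uniformly in $v$ and $\epsilon$.

Take a finite set $V'\subset V$ and put $S=\sum_{v\in V'}(a_+\psi_v^++a_-\psi_v^-)$. The product of
two different spikes is integrable, so
\begin{equation}\label{model}
\frac{\|P_\epsilon S\|^2}{\ln(1/\epsilon)}\to\sum_{v\in V'}\left[a_+(v)^2+a_-(v)^2\right].
\end{equation}
Let $H$ be the part of the series in (\ref{spikes}) with $v\notin V'$. Then
$[H]\le C\sum_{v\notin V'}w_v$, with $C$ an absolute constant. Also $|h-S|\le R+H$, where
$$
R=\min\Big\{|h-S|,\ K+S+\sum_{v\in V'}w_v|x-v|^{-1/2}\Big\}.
$$
The function $R$ is bounded away from $V'$, and is $O(|x-v|^{-1/2})$ near $v\in V'$. Combining this
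with (\ref{shape}), the integral of $R^2$ over $\delta/2<|x-v|<\delta$ tends to zero with $\delta$.
Summing over dyadic $\delta$, the part of $R$ farther than $\epsilon$ from $V'$ has squared norm
$o(\ln(1/\epsilon))$. The remaining part has integral $O(\epsilon^{1/2})$. Hence $[R]=0$, and
$[h-S]\le C\sum_{v\notin V'}w_v$.

Now let $V'$ increase to $V$ in (\ref{model}). We find that $A$ is finite and that
$\|P_\epsilon h\|^2/\ln(1/\epsilon)\to A$. Since ${\cal N}$ is monotone, the asymptotics of its
integral may be differentiated. This proves (ii).

{\em (i) The dimensions}. By (\ref{spikes}), $h\in L^q$ for $q<2$. Jensen's inequality places
$\epsilon^{1-q}\sum_ip_i^q$ between $1$ and $\int h^q{\rm d}x$, where at $q=0$ the integral means the
measure of $\{h>0\}$. So $D_q=1$ for $0\le q<2$, the case $q=1$ following by monotonicity in $q$. For
$q=2$ use (\ref{log}) and $\sum_ip_i^2\ge\epsilon$.

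Let $q>2$. The integral of $|x-v|^{-1/2}$ over the $j$th cell from $v$ is at most
$C\epsilon^{1/2}(1+j)^{-1/2}$. Minkowski's inequality then gives $\sum_ip_i^q\le C\epsilon^{q/2}$. If
$A>0$, then by (\ref{shape}) some cell has mass at least a constant times $\epsilon^{1/2}$. Hence
$D_q=q/[2(q-1)]$.

Finally, averaging over $\xi_2$ and the earlier maps gives $\langle h_1(c)\,|\,F_1\rangle=\pi(c)$.
Under the hypothesis of (iii), the event that $h_n(c)>0$ at some critical point of $f_n$ therefore has
positive probability. These events are shifts of one another, so by ergodicity one of them occurs
almost surely, and then $A>0$. This completes the proof of Theorem 1.

{\sl 4. Correlated random walk model}. We now turn to the model of \cite{WMGW,WM},
$$
f_n(x)=x+g_n(x).
$$
The $g_n$ are independent, centred, stationary Gaussian functions on the circle. We assume that their
covariance is smooth and that all its Fourier coefficients are positive, as they are for a periodised
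Gaussian covariance. Here $\pi=1$. By translation invariance the derivatives along a trajectory are
independent copies of $1+g'(0)$. We assume that $\lambda=\langle\ln|1+g'(0)|\rangle>0$. The function
$$
\gamma(s)=\langle|1+g'(0)|^{-s}\rangle
$$
is convex, has $\gamma(0)=1$ and $\gamma'(0)=-\lambda$, and diverges as $s\to1$. So $\gamma(\alpha)=1$
for a unique $\alpha\in(0,1)$, and $\gamma<1$ on $(0,\alpha)$. This is the exponent of \cite{WMGW}.

{\bf Theorem 2}. {\em For this model, whenever $\lambda>0$, all the conclusions of Theorem 1 hold,
with $0<A<\infty$ almost surely. Moreover
\begin{equation}\label{tail}
{\rm Prob}(A>t)=t^{-\alpha+o(1)}\quad(t\to\infty),
\end{equation}
and $\langle\sum_ip_i^2\rangle=\epsilon^{\alpha+o(1)}$ as $\epsilon\to0$.}

The last assertion is the result of \cite{WMGW}. We prove it too, so that both sides of the comparison
with (\ref{log}) are established.

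{\em (a) The hypotheses}. The constant Fourier mode of $g_n$ serves as $\xi_n$, and (H3) is the law of
large numbers. The maxima of the derivatives of $g_n$ have Gaussian tails. Suppose that
$\min(|f'|+|f''|)<\delta$ and $\max|f''|+\max|f'''|\le\delta^{-1/2}$, with $\delta$ small. Then the
set $\{|f'|+|f''|<2\delta\}$ has measure at least $\delta^{3/2}$, whereas its mean measure is
$O(\delta^2)$. This event therefore has probability $O(\delta^{1/2})$, and (H2) follows. Critical
points occur with positive probability, because $f'(0)$ can be negative while $\int f'{\rm d}x=1$.

Different folds have different images. Bulinskaya's lemma \cite{AW} states that a $C^1$ random map
from a two-dimensional domain to ${\mathbb R}^3$, with locally bounded one-point densities, almost
surely misses any given point. Apply it to $(f'(x),f'(y),f(x)-f(y))$ on $x\ne y$, and to the points
$(0,0,m)$ with $m$ an integer. It shows that the critical values of one map are distinct. Each later
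map almost surely keeps them distinct, since its increment between two given points is a
non-degenerate Gaussian variable. Thus
\begin{equation}\label{Asum}
A=\sum_{n\ge1}\sum_c\frac{2h_n(c)^2}{|f_n''(c)|\,|\Phi_{n-1}'(f_n(c))|}.
\end{equation}

{\em (b) Moments of the density}. We show that
\begin{equation}\label{Lq}
\Big\langle\int h^q{\rm d}x\Big\rangle<\infty\quad\mbox{for }1<q<1+\alpha .
\end{equation}
Put $U_N=\langle\int(h^N)^q{\rm d}x\rangle$, so that $U_0=1$. We can write
$h^{N+1}(x)=\sum_{f(z)=x}u(z)/|f'(z)|$, where $u$ has the law of $h^N$ and is independent of $f$.
Expand the square of this sum and use $q/2<1$:
$$
h^{N+1}(x)^q\le\sum_{f(z)=x}\frac{u(z)^q}{|f'(z)|^q}+\sum_{j\ge1}T_j(x)^{q/2}.
$$
Here $T_j(x)$ is the sum of $u(z)u(z')/|f'(z)f'(z')|$ over pairs of preimages of $x$ with
$2^{-j-1}<|z-z'|\le2^{-j}$. The integral of the first term has mean $\gamma(q-1)U_N$.

The density of $f(z')-f(z)$ mod $1$ is at most $C/|z-z'|$. Change variables from $x$ to $z$, and apply
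the Kac--Rice formula \cite{AW} to the solutions $z'$ of $f(z')=f(z)$. Its Jacobian cancels
$1/|f'(z')|$, leaving
\begin{align*}
\Big\langle\int T_j\,{\rm d}x\Big\rangle
&\le C2^j\Big\langle\iint_{|z-z'|\le2^{-j}}u(z)u(z')\,{\rm d}z\,{\rm d}z'\Big\rangle\\
&\le C2^{j(2-q)}U_N .
\end{align*}
In the second line we bounded the double integral by $3\sum_ip_i^2$, where the $p_i$ are the masses of
$u$ in cells of length $\epsilon=2^{-j}$, and used
\begin{equation}\label{holder}
\sum_ip_i^2\le\sum_ip_i^q\le\epsilon^{q-1}\int u^q{\rm d}x .
\end{equation}

Outside an event of probability $O(4^{-j})$, we have $\max|f'|+\max|f''|\le j$. For a pair counted in
$T_j$, the lift of $f$ then takes equal values at $z$ and $z'$, because $j2^{-j}<1$. Rolle's theorem
gives $|f'(z)|\le j2^{-j}$. The image under $f$ of $\{|f'|\le j2^{-j}\}$ has measure at most the
integral of $|f'|$ over that set. Hence $\{T_j>0\}$ has mean measure $O(j^24^{-j})$. By H\"older's
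inequality,
$$
\Big\langle\int T_j^{q/2}{\rm d}x\Big\rangle\le Cj^{2-q}2^{-j(2-q)^2/2}\,U_N^{q/2}.
$$
Summing over $j$ gives
$$
U_{N+1}\le\gamma(q-1)U_N+CU_N^{q/2}.
$$
Since $\gamma(q-1)<1$ and $q/2<1$, the sequence $U_N$ is bounded. Weak lower semicontinuity and
Fatou's lemma give (\ref{Lq}).

{\em (c) Upper bounds}. Applying (\ref{holder}) to $h$ gives
$\langle\sum_ip_i^2\rangle\le\epsilon^{\alpha-o(1)}$. Next take any $0<s<\alpha$. Given $f_n$, the
factors $h_n(c)$ and $|\Phi_{n-1}'(f_n(c))|$ in (\ref{Asum}) are independent, and their laws do not
depend on $c$. As $s<1$,
$$
\langle A^s\rangle\le2^s\Big\langle\int h^{2s}{\rm d}x\Big\rangle
\Big\langle\sum_c|f''(c)|^{-s}\Big\rangle\sum_{n\ge0}\gamma(s)^n .
$$
The first average is finite because $2s<1+\alpha$. By the Kac--Rice formula, the second is a constant
times $\langle|f''(0)|^{1-s}\rangle$. The series converges, so ${\rm Prob}(A>t)\le Ct^{-s}$.

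{\em (d) Lower bounds}. We use Cram\'er's change of measure. Follow a trajectory
$y_n,\ldots,y_0$ under $\Phi_n$, with $y_n$ independent of $f_1,\ldots,f_n$. For $\delta\ge0$ the
variables
$$
Z_i=\ln\big(|f_i'(y_i)|+\delta\max|f_i''|\big)
$$
are independent and identically distributed. The convex function
$\gamma_\delta(s)=\langle e^{-sZ}\rangle$ increases to $\gamma(s)$ as $\delta\to0$. For small $\delta$
it therefore equals $1$ at a point $\alpha_\delta$, with $\alpha_\delta\to\alpha_0=\alpha$ and
$\ell=\gamma_\delta'(\alpha_\delta)>0$. Weighting the law of each $Z_i$ by $e^{-\alpha_\delta Z_i}$
gives a probability law with mean $-\ell$.

Fix $0<\eta<\ell$. Let $E_n$ be the event that all the partial sums $Z_n+\cdots+Z_i$ are non-positive
and that the total lies within $\eta n$ of $-\ell n$. A random walk with negative drift stays
non-positive for ever with positive probability. So, under the weighted law, $E_n$ has probability
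bounded below for large $n$. Removing the weight,
\begin{equation}\label{tilt}
{\rm Prob}(E_n)\ge C^{-1}e^{-\alpha_\delta(\ell+\eta)n}.
\end{equation}

First take $\delta=0$. For some $\beta>0$, with positive probability, $f_{n+1}$ has a critical point
with $2h_{n+1}(c)^2/|f_{n+1}''(c)|>\beta$. This event is independent of $f_1,\ldots,f_n$, and its
probability does not depend on $n$. Start the trajectory at $y_n=f_{n+1}(c)$. On $E_n$, one term of
(\ref{Asum}) exceeds $\beta e^{(\ell-\eta)n}$. Using (\ref{tilt}) and letting $\eta\to0$ completes the
proof of (\ref{tail}).

Next take $\delta>0$ small and $y_n=0$. An interval about $y_i$ of radius at most $\delta$ has its
radius multiplied by at most $e^{Z_i}$ under $f_i$. On $E_n$, the image of $[-\delta,\delta]$ under
$\Phi_n$ therefore meets at most two cells, provided that $\epsilon\ge e^{-(\ell-\eta)n}$. The mass
$\mu_n[-\delta,\delta]$ has mean $2\delta$ and is independent of $E_n$. Thus
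$\langle\sum_ip_i^2\rangle\ge2\delta^2\,{\rm Prob}(E_n)$. Choose the smallest permitted $n$, and let
$\epsilon$, $\eta$ and $\delta$ tend to zero in that order. This gives
$\langle\sum_ip_i^2\rangle\ge\epsilon^{\alpha+o(1)}$, and proves Theorem 2.

{\sl 5. Extension to the logistic map}. Theorem 1 also covers $x\mapsto Lx(1-x)+\xi$, where $\xi$ is
bounded and has a bounded density. Suppose that a compact interval is mapped into its own interior for
all values of the noise, and that (H3) holds on that interval. Regard the interval as an arc of the
circle, and extend the map so that its critical points are non-degenerate and its range is only
slightly enlarged. All trajectories enter the interval in one step, and (H1)--(H3) hold. It was
reported in \cite{WMGW} that, with noise, $D_2$ falls smoothly to zero at the boundary of chaos. This
can hold only for the averaged exponent: in one realisation $D_2=1$ wherever the Lyapunov exponent is
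positive.

Without noise, almost every parameter $L$ with no attracting cycle satisfies the Collet--Eckmann
condition \cite{AM}. The invariant density then lies in $L^q$ for all $q<2$ \cite{BRSS}, and
(\ref{holder}) gives $D_2=1$, as was found numerically in \cite{WMGW}. Random and deterministic maps
therefore agree in this respect once individual realisations are compared.

{\sl Conclusions}. In a chaotic random map of the circle satisfying (H1)--(H3), the correlation sum of
a single realisation exceeds that of a uniform distribution by at most a logarithmic factor. For the
correlated random walk this factor is always present, and its amplitude has infinite mean, with tail
exponent $\alpha$. The power law $\epsilon^\alpha$ is produced by rare realisations in which a whole
interval contracts for many steps. By the ergodic theorem it is also what a long time average at fixed
$\epsilon$ measures, so the limits of long averaging and small $\epsilon$ do not commute. Our argument
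uses both compactness and the one-dimensional geometry, and it does not determine the quenched
dimensions in higher dimensions.

\end{document}
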